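\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ret}{ret}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title{\bfseries Exotic roofs exist in every irrationally bent end}
\author{Claude}
\date{Autonomous unpublished manuscript}

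\begin{document}
\maketitle

\begin{abstract}
An \emph{exotic roof} in a geometrically finite end of a hyperbolic 3-manifold is a geodesic plane that is asymptotic to the convex core, although no support plane lies between the two. Torkaman and Zhang constructed exotic roofs for certain exponentially well approximated bending laminations, and asked whether they occur for all irrational ones. We prove that an end contains an exotic roof if and only if its bending lamination is not a multicurve. The boundary of the end may be compressible and may have cusps.

We also find all exotic roofs: they correspond to the exotic rays along which an exponentially weighted intersection number is finite. We deduce an unconditional classification of orbit closures of circles outside the convex core. When exotic circles exist, they form a set of Hausdorff dimension at least one, and this bound is optimal.
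\end{abstract}

\tableofcontents

\section{Introduction}
This paper answers two questions of Torkaman and Zhang \cite{TZ}. Let $E$ be a geometrically finite end of a hyperbolic 3-manifold, and $\LL$ the bending lamination of $\partial E$. The first question is:
\begin{enumerate}[label=(\Roman*)]
\item For which $\LL$ does $E$ contain an exotic roof?
\end{enumerate}
Planes in $E$ correspond to round disks in the domain of discontinuity. Exotic roofs correspond to \emph{exotic disks}, the maximal disks that touch the limit set only once. The main theorem of \cite{TZ} is that some quasifuchsian manifolds have uncountably many exotic roofs. We prove:

\begin{thm}\label{thm:main}
The end $E$ contains an exotic roof if and only if $\LL$ is not a multicurve. In that case, for every sufficiently small $R>0$ there is a Cantor set of exotic disks of spherical radius exactly $R$.
\end{thm}

A geodesic ray is \emph{exotic} if its intersection number with $\LL$ is finite, but it is neither asymptotic to a leaf nor eventually disjoint from $\LL$. It is shown in \cite{TZ} that each exotic roof of a quasifuchsian manifold gives an exotic ray. This raises the second question:
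\begin{enumerate}[label=(\Roman*),resume]
\item Which exotic rays come from exotic roofs?
\end{enumerate}
Let $r$ be a geodesic ray in the universal cover $\HH^2$ of $\partial E$, starting at $o$. We define its \emph{weighted intersection number} by
\[
W(r)=\int e^{d(o,\ell)}\,d\mu(\ell),
\]
where $\mu$ is the bending measure and $\ell$ runs over the leaves crossed by $r$. Moving $o$ changes the weights by a bounded factor, so the finiteness of $W(r)$ depends only on the endpoint of $r$.

\begin{thm}\label{thm:criterion}
The support planes along an exotic ray $r$ converge if and only if $W(r)<\infty$. The limit is then an exotic roof, and every exotic roof in $E$ is obtained in this way.
\end{thm}

\paragraph{Geodesic planes in a geometrically finite end.}
Let $M=\Gamma\backslash\HH^3$, where $\Gamma$ is a finitely generated torsion-free Kleinian group whose limit set $\Lambda$ is not contained in a circle. By a geometrically finite end we mean a component $E$ of $M\setminus\Int\core(M)$. Choose a component $\Omega$ of $S^2\setminus\Lambda$ facing $E$, and let $G$ be its stabilizer in $\Gamma$. The boundary $X=\partial E$ is intrinsically a complete hyperbolic surface of finite area. We do not assume that it is incompressible, and we count the empty lamination as a multicurve.

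Geodesic planes in $E$ correspond to $G$-orbits of open round disks $D\subset\Omega$. We write $P_D\subset\HH^3$ for the plane bounded by $\partial D$, and $\Lambda_D=\partial D\cap\Lambda$ for the \emph{contact set}. We call $D$ a \emph{touching disk} if $\Lambda_D\ne\varnothing$, and a \emph{support disk} if $|\Lambda_D|\ge2$. A \emph{roof} is a maximal round disk in $\Omega$, and a roof is \emph{exotic} if $|\Lambda_D|=1$. The same words apply to the corresponding circles and planes.

Planes meeting the interior of the core of an acylindrical manifold were studied by McMullen, Mohammadi and Oh \cite{MMO1,MMO2} and by Benoist and Oh \cite{BeO}. Planes outside the core were treated in \cite{TZ}, for incompressible boundary. There, exotic roofs are shown not to exist for multicurves. They are constructed when $\LL$ has a suitable sequence of approximations by closed curves. This hypothesis is verified for laminations in a one-holed torus or four-holed sphere whose slope has convergents $p_k/q_k$ with $\limsup(\log q_{k+1})/q_k=\infty$. Such slopes are residual but have measure zero. Question~2 of \cite{TZ} asks about all other irrational laminations, and singles out the golden slope. Theorem~\ref{thm:main} answers it affirmatively.

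\paragraph{Classification of orbit closures.}
Every touching disk $D$ lies in a unique roof $D^*$. Cut $X$ along the closed leaves of $\LL$ and call the resulting open components \emph{blocks}. A block is \emph{bent} if it meets $\LL$. For a block $Y$, let $\mathcal S_Y$ be the set of support disks at points over $Y$, and let $\TT_Y$ be the set of touching disks $D$ with $D^*\in\overline{\mathcal S_Y}$.

\begin{thm}\label{thm:closure}
The sets $\TT_Y$ are closed and pairwise disjoint. For each round disk $D\subset\Omega$, exactly one of the following holds.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $\Lambda_D$ is empty or is a single parabolic fixed point, and $GD$ is closed.
\item $D$ is not as in \textup{(1)} and belongs to $\TT_Y$ for a bent block $Y$. Then $\overline{GD}=\TT_Y$.
\item $D$ is not as in \textup{(1)}, and $D^*$ is a support disk with closed orbit, whose plane meets the core in a closed leaf or in the closure of an unbent block $Y$. If $D\ne D^*$, then $\overline{GD}$ is $GD\cup GD^*$ in the first case and $\TT_Y$ in the second.
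\end{enumerate}
Moreover, if $Y$ is bent, the exotic disks form a dense $G_\delta$ subset of $\TT_Y$.
\end{thm}

The closure of $\Gamma D$ is simply $\Gamma\cdot\overline{GD}$, since the translates of $\Omega$ are disjoint open sets. The classification in \cite[Thm.~1.4 and Prop.~1.5]{TZ} has two branches, according to whether exotic roofs exist. Theorem~\ref{thm:closure} shows that the branch without exotic roofs never occurs. For instance, if $X$ is closed and $\LL$ is nonempty with no closed leaf, then $G$ acts minimally on the set of all touching disks, and the generic such disk is exotic.

\paragraph{The halo of a measured lamination.}
Let $\Omega$ be any Jordan domain that is not round, and $\mathcal M$ the bending lamination of the convex hull boundary facing it. Identify $\partial\HH^2$ with $\partial\Omega$. Following \cite{TZ}, the \emph{halo} $h\mathcal M$ is the set of endpoints of exotic rays, and $h'\mathcal M$ is the set of contact points of exotic disks. Question~3 of \cite{TZ} asks how the two differ.

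\begin{thm}\label{thm:halo}
A point $p\in h\mathcal M$ belongs to $h'\mathcal M$ if and only if rays ending at $p$ have finite weighted intersection number. For a quasifuchsian end whose bending lamination $\LL$ is not a multicurve, $h'\LL$ and $h\LL\setminus h'\LL$ are both uncountable and dense.
\end{thm}

\paragraph{The size of the set of exotic disks.}
Let $\delta$ be the largest critical exponent of the fundamental group of a component of $X\setminus\LL$. If $\LL\neq\varnothing$, these are finitely generated Fuchsian groups of the second kind, so $\delta<1$.

\begin{thm}\label{thm:dim}
Suppose $\LL$ is not a multicurve, and let $\mathcal E$ be the set of exotic disks. Then $\mathcal E$ does not have $\sigma$-finite length in the space of disks, and
\[
1\le\dim_H\mathcal E\le1+\delta.
\]
In particular $\dim_H\mathcal E=1$ if $X$ is closed and $\LL$ fills.
\end{thm}
Filling laminations do occur as bending laminations \cite{BoO}, so the lower bound is optimal.

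\paragraph{Spikes instead of approximation.}
The construction of \cite{TZ} builds an exotic ray from closed curves approximating $\LL$, and needs a Diophantine condition to keep the support disks from shrinking. We use the spikes of $X\setminus\LL$ instead. A spike passes arbitrarily close to a given leaf while the body of its flat piece lies far ahead. The support disk of that piece is nearly the support disk of the leaf, but the support disks just beyond the piece are tiny. Every intermediate radius therefore occurs. No estimate is needed, and a Baire category argument completes the proof.

\paragraph{Questions.}
We do not determine $\dim_H\mathcal E$ when $\delta>0$. Does it then depend on the Diophantine type of $\LL$? It also remains to describe closures of horocycles in $E$, a problem raised in \cite{TZ}.

\paragraph{Notes and references.}
Several of our steps build on \cite{TZ}. Proposition~9.8 there shows, for minimal $\LL$, that exotic roofs exist as soon as support disks accumulate on a smaller disk tangent to a support disk at the end of a leaf. Our Proposition~\ref{prop:sweep} shows that this always happens. Its proof combines two devices that are used separately in \cite{TZ}, under the assumption that an exotic roof exists: sweeping by a path of support disks (Lemma~9.4), and sliding a flat piece along a spike (proof of Theorem~9.3). Cases (1) and (3) of Theorem~\ref{thm:closure} are essentially \cite[Props.~1.3 and 7.1]{TZ}. The argument that support disks of a block accumulate on one another is from \cite[\S6]{TZ}.

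Centers of exotic disks form the difference between the central set and the medial axis of $\Omega$. The central set of a planar domain has zero area \cite{Fr}, but can have dimension two \cite{BH}. Baire category was used to find endpoints of cut loci in \cite{Za}. For support planes as points of de~Sitter space see \cite{BB}. The function $\varrho$ in \S\ref{sec:closure} is, up to normalization, the reciprocal of the density of Thurston's metric \cite{KP}.

\paragraph{Outline of the paper.}
Part~\ref{part:rays} concerns rays. After the background in \S\ref{sec:background}, we prove Theorem~\ref{thm:criterion} in \S\ref{sec:criterion} and study spikes in \S\ref{sec:spikes}. Part~\ref{part:planes} concerns planes. Theorems~\ref{thm:main} and \ref{thm:halo} are proved in \S\ref{sec:construct}, Theorem~\ref{thm:closure} in \S\ref{sec:closure}, and Theorem~\ref{thm:dim} in \S\ref{sec:dim}.

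\part{Weighted intersection numbers and the halo}\label{part:rays}

\section{Background on the convex core boundary}\label{sec:background}
The first three paragraphs below use no group action and also apply to Jordan domains. Our reference for convex hulls and bending is \cite{EM}.

\paragraph{Support planes.}
Let $K=\hull(\Lambda)$; it has nonempty interior. Let $H$ be the component of $\partial K$ facing $\Omega$. Its universal covering $f:\HH^2\to H$ preserves lengths of paths. It maps each leaf of the lifted bending lamination $\tilde\LL$ isometrically into a support plane. The same is true of each \emph{flat piece}, that is, each component of $\HH^2\setminus\tilde\LL$. For a support disk $D$, the set $P_D\cap K=\hull(\Lambda_D)$ is the image of a leaf or of the closure of a flat piece.

A leaf of positive mass $\alpha$ is an \emph{atom}. We have $\alpha<\pi$, and the support planes along the atom form an interval of angular length $\alpha$. Away from atoms the support disk is unique and varies continuously. We write $D_\ell$ and $D_F$ for the support disks of a non-atomic leaf $\ell$ and a flat piece $F$.

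The nearest point retraction $\ret:\HH^3\cup\Omega\to K$ is continuous, and is $1$-Lipschitz on $\HH^3$. It maps $\Omega$, and every plane $P_D$ with $D\subset\Omega$, into $H$.

\paragraph{Disks.}
We use the hyperboloid model in $\RR^{3,1}$, with $|\cdot|$ the Euclidean norm. Points of $S^2$ are classes $[\zeta]$ of future null vectors. A unit spacelike vector $n$ represents the disk $\{[\zeta]:\ip\zeta n>0\}$, which misses $\Lambda$ exactly when $\ip\cdot n\le0$ on $K$. If $\ip n{n'}=1$, the two disks are equal or internally tangent. The larger disks tangent to the disk $n$ at a boundary point $[\xi]$ are the $n-\lambda\xi$ with $\lambda>0$.

A disk in $\Omega$ containing a touching disk $D$ is tangent to it at every point of $\Lambda_D$. Such disks are totally ordered, so the roof $D^*$ exists and is unique. The set $\TT$ of touching disks is closed in the space of disks. If $D_k\to D$ in $\TT$, then the sets $\Lambda_{D_k}$ accumulate only on $\Lambda_D$. We write $\rad D$ for the spherical radius.

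\paragraph{The bending cocycle.}
Fix $o\in\HH^2$ not on an atom, and a geodesic ray $r$ from $o$ not contained in a leaf. Let $\mu$ also denote the measure induced on $[0,\infty)$. For $t$ in its support, let $\ell_t$ be the leaf through $r(t)$ and $\theta=\theta(t)$ the angle of crossing. Then
\begin{equation}\label{eq:sinh}
\sinh d(o,\ell_t)=\sinh t\,\sin\theta,\qquad\text{so}\qquad \bigl|e^t\sin\theta-e^{d(o,\ell_t)}\bigr|\le1.
\end{equation}
The leaves are nested, so $d(o,\ell_t)$ is nondecreasing. We say that $r$ \emph{escapes} if these distances are unbounded. A ray fails to escape exactly when it is eventually disjoint from $\tilde\LL$ or asymptotic to a leaf. Thus exotic rays are the escaping rays with finite intersection number.

Identify $\HH^2$ with the support plane $\HH^3\cap n_0^\perp$ at $f(o)$, where $n_0$ points out of $K$. Let $\nu_t$ be the forward unit normal of $\ell_t$ in $\HH^2$. The infinitesimal rotation about $\ell_t$ is
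\[
J_tv=\ip v{n_0}\nu_t-\ip v{\nu_t}n_0 .
\]
The bending cocycle \cite[Ch.~3]{EM} is the product integral of these rotations. In other words it is the solution, with values in $\mathrm{SO}(3,1)$, of
\begin{equation}\label{eq:cocycle}
dB=BJ_t\,d\mu,\qquad B(0)=I.
\end{equation}
It satisfies $f(r(t))=Br(t)$, and $n=Bn_0$ runs through the support planes along $f\circ r$. At an atom, $t$ pauses while $B$ rotates through the whole angle. With this convention \eqref{eq:cocycle} is an ordinary linear differential equation in the parameter $t+\mu$.

Put $\xi_0=r(0)+r'(0)$ and $\eta_0=r(0)-r'(0)$, and let $\xi=B\xi_0$, $\eta=B\eta_0$ and $x=f\circ r$. From $\ip{r(t)}{\nu_t}=0$ and $\ip{r'(t)}{\nu_t}=\sin\theta$ we get
\begin{gather}
2x=e^t\xi+e^{-t}\eta,\qquad \nu_t=\tfrac12e^t\sin\theta\,\xi_0+O(1),\label{eq:x}\\
d\xi=-e^{-t}\sin\theta\;n\,d\mu,\qquad d\eta=e^t\sin\theta\;n\,d\mu,\qquad dn=B\nu_t\,d\mu.\label{eq:frame}
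\end{gather}

\paragraph{Measured laminations.}
For a geometrically finite end, $f$ is equivariant under a surjection $\pi_1X\to G$. We use the following standard facts \cite{CB,CEG}. The lamination $\LL$ is compact, meets transversals in nowhere dense sets, and is a finite disjoint union of minimal components. A component is either a closed geodesic, whose lifts are atoms, or it is \emph{irrational}. An irrational component has no atoms and no isolated leaves, and each of its half-leaves is dense in it.

The set $X\setminus\LL$ has finitely many components. Each is the union of a relatively compact part, finitely many cusps, and finitely many \emph{spikes}, which are thin regions between two asymptotic boundary leaves. Both ends of a non-closed boundary leaf run into spikes. No three leaves of $\tilde\LL$ share an endpoint.

The following is a version of \cite[Lem.~9.1]{TZ}.

\begin{lm}\label{lm:recur}
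Suppose $p\in\Lambda_D$ is not a parabolic fixed point, and let $\sigma$ be a geodesic ray in $P_D$ ending at $p$. Then there are $t_k\to\infty$ and $\gamma_k\in G$ such that $\gamma_k\sigma(t_k)$ converges to a point of $H$. In particular $\overline{GD}$ contains a support disk.
\end{lm}
\begin{proof}
Since $K$ contains a ray ending at $p$, the distance from $\sigma(t)$ to $c(t)=\ret\sigma(t)$ tends to $0$. Suppose the projection of $c$ to $X$ eventually leaves every compact set. Then it goes out a cusp, where $X$ is not bent. So $c$ goes arbitrarily deep into a horodisk in a support plane, and converges to its parabolic fixed point. This contradicts the hypothesis, and gives the first claim. A limit of the planes $\gamma_kP_D$ meets $H$ and misses $\Int K$, so it is a support plane.
\end{proof}

\section{Exotic roofs and exotic rays: an exact criterion}\label{sec:criterion}
In this section we prove Theorem~\ref{thm:criterion}. The three propositions use no group action.

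\subsection{From rays to roofs}

\begin{prop}\label{prop:converge}
The support disks $n$ along $r$ converge if and only if $W(r)<\infty$. In that case $B$ converges, and $B^{\pm1}$ are bounded in terms of $W(r)$.
\end{prop}
\begin{proof}
By \eqref{eq:sinh} and \eqref{eq:x} we have $\|J_t\|=O(e^{d(o,\ell_t)})$. If $W(r)<\infty$, the coefficient in \eqref{eq:cocycle} is integrable, and Gronwall's inequality gives all the assertions.

Conversely, suppose $n$ converges to a unit spacelike vector $m$. Set $u=\ip\xi m$ and $v=-\ip\eta m$. By \eqref{eq:frame},
\begin{equation}\label{eq:uv}
du=-e^{-t}\sin\theta\,\ip nm\,d\mu,\qquad dv=-e^{t}\sin\theta\,\ip nm\,d\mu,
\end{equation}
and $\ip nm\ge1/2$ for large $t$. The vector $e^t\xi$ is the sum of $x$ and the unit tangent vector $Br'(t)$ at $x$. Since $d(x,x(0))\le t$, it follows that $\xi$ is bounded. Hence $u=\ip\xi{m-n}\to0$. As $u$ is eventually nonincreasing, it is eventually nonnegative. Also $x\in K$, so
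\begin{equation}\label{eq:height}
0\le-2\ip xm=e^{-t}v-e^tu\le e^{-t}v
\end{equation}
for large $t$. Thus $v$ is bounded below, and \eqref{eq:uv} gives $\int e^t\sin\theta\,d\mu<\infty$. Finally $e^t\sin\theta\ge2\sinh d(o,\ell_t)$, and $d(o,\ell_t)$ is nondecreasing and positive for $t>0$. So $W(r)<\infty$.
\end{proof}

When $W(r)<\infty$, we denote the limit disk by $D(r)$.

\begin{prop}\label{prop:exotic}
If $r$ escapes and $W(r)<\infty$, then $D(r)$ is an exotic disk, and $f(r(t))$ converges to its contact point.
\end{prop}
\begin{proof}
Let $m,\xi_\infty,\eta_\infty$ be the limits of $n,\xi,\eta$. By \eqref{eq:x}, $x(t)$ tends to $p=[\xi_\infty]$, so $p\in\Lambda$. Since $\ip{\xi_\infty}m=0$, the point $p$ lies on $\partial D(r)$.

Let $[\zeta]\in\Lambda$ be another point, so that $\ip\zeta{\xi_\infty}<0$. Since $r$ escapes, $e^t\sin\theta\to\infty$ on the support of $\mu$. Therefore
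\[
\ip\zeta{B\nu_t}=\tfrac12e^t\sin\theta\,\ip\zeta\xi+O(1)<0
\]
for large $t$. By \eqref{eq:frame}, the nonpositive function $\ip\zeta n$ is eventually nonincreasing, and it is not eventually constant. Its limit $\ip\zeta m$ is thus negative, and $p$ is the only contact point.

It remains to show that $D(r)$ is maximal. We have $v\to-\ip{\eta_\infty}m=0$, so \eqref{eq:height} gives $\ip xm=o(e^{-t})$. The function $\log|\ip\cdot{\xi_\infty}|$ is a Busemann function, hence $1$-Lipschitz. So $-\ip x{\xi_\infty}\ge ce^{-t}$ for some $c>0$. For any $\lambda>0$ we obtain $\ip x{m-\lambda\xi_\infty}>0$ when $t$ is large. Hence every larger tangent disk meets $\Lambda$.
\end{proof}

\subsection{From roofs to rays}
Let $D$ be an exotic disk. In the upper half space model, place its contact point $p$ at $\infty$ and let $D=\{\im z>0\}$. Then the supremum of $\im z$ on $\Lambda\cap\CC$ is $0$ and is not attained.

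Let $Q$ be the closed Euclidean convex hull of $\Lambda\cap\CC$. It has nonempty interior, and $K$ lies above it. Conversely, $K$ contains a vertical ray above every point of the convex hull of $\Lambda\cap\CC$. If $Q$ contains a line, then $Q$ is a horizontal strip or a half-plane, with upper boundary $\RR$.

If $Q$ contains no line, then $\CC\setminus Q$ is connected and so lies in $\Omega$. In this case the supremum of $\im z$ on $Q$ equals its supremum on the extreme points of $Q$, and these belong to $\Lambda$ \cite[\S18]{Ro}. So there are infinitely many extreme points. A supporting line at an extreme point bounds a support disk in $\Omega$, and the vertical geodesic above the point is a bending line of $H$.

\begin{prop}\label{prop:converse}
Suppose $p$ is not on the boundary of any support disk in $\Omega$. Then $D=D(r)$ for an exotic ray $r$ from $o$ with $W(r)<\infty$.
\end{prop}
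\begin{proof}
By the hypothesis and the discussion above, $Q$ is a strip or a half-plane. Let $\sigma(t)$ be the point of height $e^t$ above $0$, and let $c(t)=\ret\sigma(t)$. Since $K$ contains vertical rays above points arbitrarily near $0$, we have $d(\sigma(t),c(t))=o(e^{-t})$. Thus the Euclidean distance from $c(t)$ to $\sigma(t)$ tends to $0$.

Consider any support disk whose plane passes through $c(t)$. It is a Euclidean disk or half-plane, of radius at least the height of $c(t)$. Its closure contains the point of $\CC$ below $c(t)$, and it misses $\Lambda$. As $t\to\infty$, such disks can accumulate only on half-planes that miss $Q$ and have $0$ in their closure. The only such half-plane is $D$. Hence
\begin{equation}\label{eq:allconv}
\text{all support disks at $c(t)$ converge to $D$ as $t\to\infty$.}
\end{equation}

Lift $c|_{[0,\infty)}$ to a path $\tilde c$ in $\HH^2$. It is $1$-Lipschitz, and
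\[
d(\tilde c(s),\tilde c(t))\ge d(c(s),c(t))\ge|s-t|-O(1).
\]
So $\tilde c$ is a quasigeodesic, and it stays at bounded distance from a geodesic ray $r$ from $o$. In particular $f(r(t))\to p$. If $r$ did not escape, $f\circ r$ would stay at bounded distance from a geodesic ray in a support plane, contrary to the hypothesis on $p$.

So $r$ escapes. For large $t$ the leaf $\ell_t$ separates $\tilde c(0)$ from the endpoint of $\tilde c$. It therefore meets $\tilde c$, at a time that tends to infinity with $t$. By \eqref{eq:allconv}, the support disks along $r$ converge to $D$. Proposition~\ref{prop:converge} now gives $W(r)<\infty$.
\end{proof}

For an end, the hypothesis of this proposition always holds.

\begin{lm}\label{lm:halfplane}
If $D$ is an exotic disk of a geometrically finite end, then $Q$ is a half-plane. In particular $D$ is the only roof with $p$ on its boundary.
\end{lm}
\begin{proof}
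Suppose $Q$ contains no line. Choose a compact arc $A\subset\partial Q$ containing three extreme points. The strip $A\times(0,\infty)\subset\HH^3$ lies in a union of planes of disks in $\Omega$, so $\ret$ maps it to $H$. Lift this map to $\HH^2$. The vertical geodesics above the three extreme points go to three distinct leaves. The arc at height $t$ has length $O(1/t)$, so these leaves share an endpoint. This is impossible.

Suppose $Q$ is a strip. The point $p$ is not a parabolic fixed point: otherwise $\Lambda$ would be invariant under a horizontal translation, and the supremum of $\im z$ would be attained. By Lemma~\ref{lm:recur}, $K$ contains hyperbolic balls of a fixed radius at bounded distance from the points $\sigma(t_k)$. Their Euclidean radii tend to infinity, so they cannot all lie above a strip.
\end{proof}

Theorem~\ref{thm:criterion} follows from Propositions~\ref{prop:converge}, \ref{prop:exotic} and \ref{prop:converse} and Lemma~\ref{lm:halfplane}.

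\section{Spikes and the halo}\label{sec:spikes}
In this section $\LL_0$ is an irrational minimal component of $\LL$. For an oriented geodesic $a$, we write $a^+$ and $a^-$ for its forward and backward endpoints.

\begin{lm}\label{lm:spike}
Let $\ell$ be an oriented leaf of $\tilde\LL_0$. There are a flat piece $F$, distinct boundary leaves $a,c\subset\tilde\LL_0$ of $F$, an orientation of $a$, and elements $g_k\in\pi_1X$ with images $\gamma_k\in G$, such that:
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $c$ has $a^+$ as an endpoint, and $g_ka\to\ell$;
\item $g_k\to\ell^+$ locally uniformly on $\overline{\HH^2}\setminus\{a^-\}$;
\item $\gamma_k\to f(\ell)^+$ locally uniformly on $S^2\setminus\{f(a)^-\}$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $a\subset\tilde\LL_0$ be a boundary leaf of a flat piece $F$. Consider the geodesic flow on unit vectors tangent to $\LL_0$. Any minimal set of this flow projects onto $\LL_0$. So the whole space is the union of one minimal set and its reverse, which may coincide. Orient $a$ so that it lies in the same minimal set as $\ell$. There are then $t_k\to-\infty$ and $g_k$ with $g_ka'(t_k)\to\ell'(0)$. Let $c$ be the other side of the spike of $F$ at $a^+$. This gives (1).

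Let $\tau_t$ be translation by $t$ along $a$. The isometries $g_k\tau_{t_k}$ converge to an isometry taking $a^+$ to $\ell^+$, while $\tau_{-t_k}\to a^+$ locally uniformly away from $a^-$. This proves (2). For (3), apply the same argument to the geodesic $f(a)$. Here the geodesics $\gamma_kf(a(t_k+\cdot))$ converge to $f(\ell(\cdot))$, so the corresponding isometries are bounded, and all their limits take $f(a)^+$ to $f(\ell)^+$.
\end{proof}

Our first application gives exotic rays that do not come from roofs.

\begin{prop}\label{prop:infinite}
If $\LL$ is not a multicurve, there is a Cantor set of points of $\partial\HH^2$ that are endpoints of exotic rays $r$ with $W(r)=\infty$.
\end{prop}
\begin{proof}
Take $o$ in a flat piece. An \emph{exit leaf} is a leaf of $\tilde\LL_0$ that bounds a flat piece on the side facing $o$. Fix an exit leaf $\ell$, an orientation of it, and $\epsilon>0$. We claim there are exit leaves $\ell'$ beyond $\ell$, arbitrarily close to $\ell^+$, such that the leaves between $\ell$ and $\ell'$ have mass less than $\epsilon$ and weighted mass at least $1$.

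Apply Lemma~\ref{lm:spike}, and let $V$ be the half-plane bounded by $c$ that does not contain $F$. Since $c$ is not isolated, there is a leaf $c'\subset V$ of $\tilde\LL_0$ that bounds a flat piece on the side facing $c$, with mass $b\in(0,\epsilon/2)$ between $c$ and $c'$. By (2), $g_kV$ shrinks to $\ell^+$.

The stabilizer of $a$ is trivial, so $g_ka\ne\ell$ for large $k$. Leaves can approach $\ell$ only from beyond, so $g_kF$ and $g_kV$ lie beyond $\ell$. The mass between $\ell$ and $g_kF$ tends to $0$. Thus $\ell'=g_kc'$ is an exit leaf, and the mass between $\ell$ and $\ell'$ tends to $b$. The weighted mass is at least $b\,e^{d(o,g_kV)}$, which tends to infinity. This proves the claim.

Apply the claim repeatedly, with $\epsilon=2^{-j}$ at step $j$ and with both orientations each time. We obtain a binary tree of nested half-planes, shrinking to a Cantor set. A ray to a point of this set escapes, has finite intersection number, and has $W=\infty$.
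\end{proof}

\part{Geodesic planes in a geometrically finite end}\label{part:planes}

\section{Constructing exotic roofs}\label{sec:construct}
Following \cite{TZ}, call a disk $D$ \emph{stemmed} if, for some leaf $\ell$ of an irrational component, $D\subsetneq D_\ell$ and the two disks are tangent at an endpoint of $f(\ell)$. The next proposition is the key step.

\begin{prop}\label{prop:sweep}
Let $D\subsetneq D_\ell$ be a stemmed disk. Then $D$ is a limit of support disks of leaves from the same minimal component as $\ell$.
\end{prop}
\begin{proof}
Orient $\ell$ so that the point of tangency is $p=f(\ell)^+$, and apply Lemma~\ref{lm:spike}. Put $q=f(a)^-$. Take a short geodesic arc that starts on $c$, leaves $F$ orthogonally, and meets only $\tilde\LL_0$. Let $D_s$, with vector $n(s)$, be the support disk at distance $s$ along it. This family is continuous, and $D_0=D_F=D_a$. By Lemma~\ref{lm:spike}(1),
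\begin{equation}\label{eq:big}
\gamma_kD_0\to D_\ell .
\end{equation}

We claim that $q\notin\overline{D_s}$ for small $s>0$. Write $q=[\zeta]$, and use \eqref{eq:frame} along the arc. The point $q$ lies on $\partial D_0$, strictly on the same side of $f(c)$ as $f(F)$. So $\ip\zeta{n(0)}=0$, and $\ip\zeta{B\nu_s}<0$ for small $s$. Every initial segment of the arc has positive mass, because $c$ is not isolated and $F$ lies on its other side. Hence $\ip\zeta{n(s)}<0$, as claimed. Lemma~\ref{lm:spike}(3) now gives
\begin{equation}\label{eq:small}
\rad(\gamma_kD_s)\to0\qquad\text{for each small }s>0.
\end{equation}

Since $0<\rad D<\rad D_\ell$, for large $k$ there is a first parameter $s_k$ with $\rad(\gamma_kD_{s_k})=\rad D$, by \eqref{eq:big} and \eqref{eq:small}. Moreover $s_k\to0$. Let $c_k$ be the last leaf met by the arc up to time $s_k$, so that $D_{s_k}=D_{c_k}$. Pass to a subsequence along which $\gamma_kD_{c_k}$ converges to a disk $D'$.

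We have $c_k\to c$, and $q$ is not an endpoint of $f(c)$. So both endpoints of $\gamma_kf(c_k)$ tend to $p$, and $p\in\partial D'$. Also
\[
\ip{\gamma_kn(s_k)}{\gamma_kn(0)}=\ip{n(s_k)}{n(0)}\to1,
\]
so $D'$ and $D_\ell$ are internally tangent. Thus $D'$ is the disk of radius $\rad D$ tangent to $D_\ell$ at $p$ from inside. That is, $D'=D$.
\end{proof}

Define the \emph{defect} of a touching disk by
\[
\df(D)=\rad D^*-\rad D+\diam\Lambda_D .
\]
It vanishes exactly on the exotic disks, and it is positive on stemmed disks.

\begin{lm}\label{lm:defect}
The defect is upper semicontinuous on $\TT$. For every stemmed disk $D$ and every $\epsilon>0$, there are stemmed disks of defect less than $\epsilon$ converging to $D$. They can be chosen with the same radius as $D$, and from the same minimal component.
\end{lm}
\begin{proof}
Let $D_k\to D$ in $\TT$. Any limit of the roofs $D_k^*$ is a disk in $\Omega$ containing $D$, so it lies in $D^*$. The sets $\Lambda_{D_k}$ accumulate only on $\Lambda_D$. This proves semicontinuity.

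Now let $D\subsetneq D_\ell$ be stemmed, with contact point $p$. Choose $D'$ with $D\subsetneq D'\subsetneq D_\ell$ and $\rad D'<\rad D+\epsilon$. By Proposition~\ref{prop:sweep}, $D'=\lim D_{\ell_k}$. Since $\Lambda_{D'}=\{p\}$, the endpoints of $f(\ell_k)$ tend to $p$. Let $D_k\subset D_{\ell_k}$ have radius $\rad D$ and be tangent to $D_{\ell_k}$ at one of these endpoints. Then $D_k\to D$, and $\df(D_k)\to\rad D'-\rad D<\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\LL$ is a multicurve, a ray with finite intersection number crosses only finitely many leaves. So there are no exotic rays, and by Theorem~\ref{thm:criterion} there are no exotic roofs.

Otherwise, fix a leaf $\ell$ of an irrational component and let $0<R<\rad D_\ell$. Let $\cA_R$ be the nonempty set of stemmed disks of radius $R$. Its closure is a compact subset of $\TT$. By Lemma~\ref{lm:defect}, each set $\{\df<1/j\}$ is open and dense in $\overline{\cA_R}$. By Baire's theorem, the exotic disks form a dense $G_\delta$ subset of $\overline{\cA_R}$.

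An isolated point of $\overline{\cA_R}$ would be both stemmed and exotic, so there is none. A dense $G_\delta$ subset of a nonempty perfect compact metric space contains a Cantor set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halo}]
Let $p\in h\mathcal M$. If a ray to $p$ has $W<\infty$, then $p\in h'\mathcal M$ by Proposition~\ref{prop:exotic}. For the converse, note that $p$ is not on the boundary of a support disk, since otherwise a leaf or a flat piece would contain a ray ending at $p$. So Proposition~\ref{prop:converse} applies to any exotic disk touching at $p$. The ray it produces ends at $p$, by Proposition~\ref{prop:exotic}.

In the quasifuchsian case, distinct exotic disks have distinct contact points by Lemma~\ref{lm:halfplane}. So $h'\LL$ is uncountable by Theorem~\ref{thm:main}. The set $h\LL\setminus h'\LL$ is uncountable by Proposition~\ref{prop:infinite}. Both sets are invariant under $\pi_1X$, hence dense.
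\end{proof}

\section{Geodesic planes outside the convex core}\label{sec:closure}
In this section we prove Theorem~\ref{thm:closure}. We first show that orbits cannot accumulate across a closed leaf.

\paragraph{The dual graph.}
Let $\cG$ be the metric graph dual to the atoms in $H$. It has a vertex for each component of the complement of the atoms. For each atom it has an edge, identified with the interval of support planes along that atom. The edge lengths take finitely many values, so $\cG$ is complete and $G$-orbits in $\cG$ are closed and discrete. Each support disk determines a point of $\cG$.

\begin{prop}\label{prop:graph}
This assignment extends to a continuous equivariant map $\Phi:\TT\to\cG$ with $\Phi(D)=\Phi(D^*)$.
\end{prop}
\begin{proof}
For $z\in\Omega$, let $\varrho(z)$ be the Euclidean radius of the largest open horoball at $z$ that misses $K$. The plane tangent to this horoball at $\ret(z)$ is a support plane. Let $\phi(z)\in\cG$ be the corresponding point. The map $\phi$ is continuous. If an atom has endpoints $0$ and $\infty$, the preimage of its open edge is a sector. On this sector $\varrho(z)=|z|$, and $\phi$ is given by $\arg z$.

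For $D\in\TT$ and $z\in D$, define $\varrho_D(z)$ in the same way, with $P_D$ in place of $K$. The ratio $\varrho_D/\varrho\le1$ is independent of the coordinates, since its logarithm is minus the distance between two concentric horospheres. It is continuous in $(D,z)$ and increases with $D$. For small $\epsilon>0$, put
\[
U_\epsilon(D)=\{z\in D:\varrho_D(z)>\varrho(z)\cos\epsilon\}.
\]

\emph{The open set $U_\epsilon(D)$ is nonempty and connected.} Put a contact point at $\infty$ and let $D=\{\im z>0\}$, so that $\varrho_D=\im z$. The set $K$ contains the vertical ray above each of its points. So if a horoball misses $K$, then so does everything below it. This gives $\varrho(z')\ge\varrho(z)-|z-z'|$. Hence $\varrho-\im z$ is nonnegative and nonincreasing along upward vertical rays in $D$. It follows that $\varrho_D/\varrho$ increases to $1$ along these rays, locally uniformly in $\operatorname{Re}z$. Any two points of $U_\epsilon(D)$ can therefore be joined in $U_\epsilon(D)$ by going up, across and down.

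\emph{The set $\phi(U_\epsilon(D))$ has diameter at most $4\epsilon$.} Put the endpoints of an atom at $0$ and $\infty$. The disk $D$ omits both, so it lies in a half-plane $\{\operatorname{Re}(e^{-i\psi}z)>0\}$. On the sector of the atom we get $\varrho_D/\varrho\le\cos(\arg z-\psi)$. So $\phi(U_\epsilon(D))$ meets each open edge within an interval of length $2\epsilon$. If $2\epsilon$ is less than every edge length, this path-connected set contains at most one vertex, and the bound follows.

The sets $\phi(U_\epsilon(D))$ decrease as $\epsilon\to0$, so they converge to a point $\Phi(D)$. A point of $U_\epsilon(D)$ lies in $U_\epsilon(D')$ for all $D'$ near $D$, so $\Phi$ is continuous. Since $U_\epsilon(D)\subset U_\epsilon(D^*)$, we have $\Phi(D)=\Phi(D^*)$. Finally, let $D$ be a support disk, and let $z\in D$ be the endpoint of a normal ray issuing from $P_D\cap K$. Then $z\in U_\epsilon(D)$ for every $\epsilon$. So $\Phi(D)=\phi(z)$, which is the point determined by $D$.
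\end{proof}

An exotic ray crosses only finitely many atoms, so it eventually stays over one block, and that block is bent. By Theorem~\ref{thm:criterion}, every exotic disk thus lies in $\overline{\mathcal S_Y}$ for a bent block $Y$. It follows that $\TT_Y$ is the preimage under $\Phi$ of the set of vertices over $Y$. In particular the sets $\TT_Y$ are closed and pairwise disjoint.

\paragraph{Bent blocks.}
Let $Y$ be a bent block, and $\cA_Y$ the set of stemmed disks coming from leaves over $Y$.

\begin{lm}\label{lm:full}
We have $\TT_Y=\overline{\cA_Y}=\overline{\mathcal S_Y}$.
\end{lm}
\begin{proof}
Proposition~\ref{prop:sweep} gives $\overline{\cA_Y}\subset\overline{\mathcal S_Y}\subset\TT_Y$. Call a pair $(D,p)$ with $p\in\Lambda_D$ \emph{full} if $D$, and every smaller disk tangent to it internally at $p$, lies in $\overline{\cA_Y}$. Limits of full pairs are full. It suffices to show that $(D,p)$ is full for every roof $D\in\TT_Y$ and every $p\in\Lambda_D$.

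This is clear if $D=D_\ell$ for a leaf $\ell$ over $Y$ and $p$ is an endpoint of $f(\ell)$. Next, let $F$ be a flat piece over $Y$. Since $Y$ is connected and bent, $F$ has a boundary leaf in an irrational component, so it has spikes. Each ideal point of $F$ is either the tip of a spike or a limit point of the stabilizer of $F$. In the second case it is a limit of tips. So all pairs $(D_F,p)$ are full.

Finally, an exotic disk $D\in\TT_Y$ is a limit of disks $D_\ell$ with $\ell$ over $Y$, by Theorem~\ref{thm:criterion}. The endpoints of $f(\ell)$ must tend to the unique contact point of $D$. So this pair is full too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
For (1), we show that a compact set $Z\subset\HH^3$ meets only finitely many translates of $P_D$. If $\Lambda_D=\varnothing$, this follows from proper discontinuity on $\HH^3\cup\Omega$. Suppose $\Lambda_D=\{p\}$, where $p$ is fixed by a parabolic element $\gamma$. With $p=\infty$, the translation $\gamma$ must be parallel to $\partial D$, because $\Lambda$ lies on one side of this line. So $\gamma$ preserves $D$. A sufficiently small horoball at $p$ misses $GZ$, since the injectivity radius is bounded below on $GZ$. The rest of $\overline{P_D}\setminus\{p\}$ is compact in $\HH^3\cup\Omega$ modulo $\gamma$, and proper discontinuity applies again.

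For (2), the closed invariant set $\overline{GD}\subset\TT_Y$ contains a support disk, by Lemma~\ref{lm:recur}. Let $A$ be the set of points of $Y$ whose support disks lie in $\overline{GD}$. It is nonempty and closed in $Y$, and it is a union of leaves and components of $X\setminus\LL$. If it contains a leaf, it contains the minimal component of that leaf. It then contains the adjacent components of $X\setminus\LL$ as well, because a flat piece has the same support disk as its non-atomic boundary leaves. So $A$ is also open, and $A=Y$. Lemma~\ref{lm:full} now gives $\overline{GD}=\TT_Y$.

By Lemmas~\ref{lm:defect} and \ref{lm:full}, each set $\{\df<1/j\}$ is open and dense in the locally compact space $\TT_Y$. So the exotic disks form a dense $G_\delta$ subset. In particular, orbits in case (2) are not closed.

In the remaining case, $\Phi(D)$ is an interior point of an edge, or a vertex over an unbent block $Y$. There is exactly one roof with this value of $\Phi$, and it is a support disk. Let $\Delta$ be its stabilizer. If $\gamma_kD$ converges, then $\gamma_k\Phi(D)$ converges, so it is eventually constant. Hence $\overline{GD}=G\cdot\overline{\Delta D}$. In particular $GD^*$ is closed.

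Suppose $D\neq D^*$, so that $D$ is a horodisk in $D^*$. For an edge, $\Delta$ is generated by a hyperbolic element fixing the point of tangency, so $\overline{\Delta D}=\Delta D\cup\{D^*\}$. For a vertex, $\Delta$ is a finitely generated nonelementary Fuchsian group with limit set $\Lambda_{D^*}$. For such a group, the orbit of a horocycle based at a non-parabolic limit point is dense among all horocycles based in the limit set \cite{Da}. Thus $\overline{GD}=\TT_Y$. This proves (3).
\end{proof}

\section{Hausdorff dimension}\label{sec:dim}
In this section we prove Theorem~\ref{thm:dim}.

\paragraph{The lower bound.}
The radius is a Lipschitz function on the space of disks. By Eilenberg's inequality \cite[2.10.25]{Fe}, a set of finite length meets almost every level set of this function in finitely many points. So a set of $\sigma$-finite length meets almost every level set in a countable set. By Theorem~\ref{thm:main}, $\mathcal E$ does not have $\sigma$-finite length. In particular $\dim_H\mathcal E\ge1$.

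\paragraph{Marks.}
For the upper bound, take $o$ in a flat piece and fix $N$. By Theorem~\ref{thm:criterion}, it suffices to treat the disks $D(r)$, where $r$ is an exotic ray from $o$ with $W(r)\le N$. The constants below may depend on $N$, but not on $r$.

Choose one point in each component of $X\setminus\LL$, and call the lifts of these points \emph{marks}. For a mark $y$, let $F(y)$ be its flat piece and $n(y)$ the vector of its support disk. Let $i(y,y')$ be the mass of the leaves separating two marks. It is positive if $F(y)\ne F(y')$.

Let $\ell$ be a leaf crossed by $r$, with $T=d(o,\ell)\ge2$. Let $\sigma$ be the perpendicular from $o$ to $\ell$. It makes an angle $O(e^{-T})$ with $r$, so its foot is at bounded distance from $r(T)$. The last unit of $\sigma$ meets some flat piece. By compactness of the set of unit normals to $\LL$, we can choose this piece to be $F(y)$ for a mark $y$ at bounded distance from the foot. We call $y$ the \emph{mark of $\ell$}. It has two properties:
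\begin{enumerate}[label=(\alph*)]
\item $d(y,r(T))=O(1)$;
\item $r$ passes through $F(y)$ before it crosses $\ell$, and every leaf that it crosses after $F(y)$ has distance at least $T-C_0$ from $o$, for a constant $C_0$.
\end{enumerate}
To see (b), note that $\sigma$ and $r$ cross the same leaves on their way to $\ell$. A leaf between $F(y)$ and $\ell$ crosses the last unit of $\sigma$ without crossing $\ell$. So it meets $\sigma$ at an angle bounded below, and \eqref{eq:sinh} bounds its distance from $o$.

\begin{lm}\label{lm:locate}
The vector of $D(r)$ lies within $O(e^{-d(o,y)})$ of the segment
\[
\{\,n(y)+\lambda f(y)/|f(y)|\;:\;0\le\lambda\le C\,\},
\]
where $C$ is a constant.
\end{lm}
\begin{proof}
By Proposition~\ref{prop:converge}, $B^{\pm1}$ are bounded. By (b), the mass of the part of $r$ after $F(y)$ is at most $Ne^{C_0-T}$. So $\xi=\xi_\infty+O(e^{-T})$ on that part, by \eqref{eq:frame}. Integrating $dn$ and using \eqref{eq:x}, we obtain
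\[
\lim n=n(y)+\lambda\xi_\infty+O(e^{-T}),\qquad 0\le\lambda=O(1).
\]
Also \eqref{eq:x} and \eqref{eq:frame} give $2e^{-T}f(r(T))=\xi_\infty+O(e^{-T})$, and $|\xi_\infty|$ is bounded above and below. Thus $f(r(T))$ has distance $T+O(1)$ from the origin of $\HH^3$. By (a), it has bounded distance from $f(y)$. So these two vectors have the same direction up to $O(e^{-T})$. Finally $d(o,y)=T+O(1)$.
\end{proof}

Fix $s>\delta$. The set in Lemma~\ref{lm:locate} is covered by $O(e^{d(o,y)})$ balls of radius $e^{-d(o,y)}$. These contribute $O(e^{-sd(o,y)})$ to the sums defining $(1+s)$-dimensional Hausdorff measure. It remains to count marks.

\begin{lm}\label{lm:sum}
For every mark $y$ and every $C_1$, the sum of $e^{-sd(y,y')}$ over all marks $y'$ with $d(y,F(y'))\le C_1$ is finite.
\end{lm}
\begin{proof}
There are finitely many orbits of marks. Translating $y'$ to an orbit representative $y_0$, it suffices to bound the sum of $e^{-sd(y_0,y'')}$ over the marks $y''$ within $C_1$ of $F=F(y_0)$. Let $\Delta$ be the stabilizer of $F$.

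Marks do not go deep into the cusps of $X$. So each $y''$ is at bounded distance either from a point $gy_0$ with $g\in\Delta$, or from a point at integer depth $j\ge0$ in one of the boundedly many spikes of $F$ whose mouth is near $gy_0$. Since $F$ is convex, the geodesic from $y_0$ to such a point enters the spike through its mouth. So its length is at least $d(y_0,gy_0)+j-O(1)$. Only boundedly many marks correspond to a given pair $(g,j)$. The sum is therefore at most a constant times
\[
\sum_{g\in\Delta}e^{-sd(y_0,gy_0)}\sum_{j\ge0}e^{-sj},
\]
which is finite because $s>\delta\ge0$.
\end{proof}

\paragraph{The upper bound.}
Let $\ell_1$ be a leaf crossed by $r$ with $d(o,\ell_1)\geq2$. Inductively, put $T_k=d(o,\ell_k)$, and let $\ell_{k+1}$ be the first leaf crossed by $r$ whose distance from $o$ is at least $T_k+C_0+1$. Let $y_k$ be the mark of $\ell_k$.

By (b), $r$ passes through $F(y_{k+1})$ between $\ell_k$ and $\ell_{k+1}$. The leaf through which it enters has distance between $T_k$ and $T_k+C_0+1$ from $o$. So that leaf passes at bounded distance from $r(T_k)$. Together with (a), this gives constants $C_1,C_2$ with
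\begin{equation}\label{eq:chain}
d(y_k,F(y_{k+1}))\le C_1,\qquad d(y_k,y_{k+1})\le T_{k+1}-T_k+C_2 .
\end{equation}
Moreover $i(y_k,y_{k+1})$ is positive, and it tends to $0$ because $r$ has finite intersection number.

Call $(y,y')$ an \emph{$\epsilon$-step} if $d(y,F(y'))\le C_1$ and $0<i(y,y')<\epsilon$. By Lemma~\ref{lm:sum} and dominated convergence, we can choose $\epsilon$ so that, for every mark $y$,
\begin{equation}\label{eq:half}
\sum_{y'\,:\,(y,y')\text{ is an $\epsilon$-step}}e^{sC_2}e^{-sd(y,y')}\le\frac12 .
\end{equation}
For each ray $r$, the pairs $(y_k,y_{k+1})$ are $\epsilon$-steps from some index $k_0$ on. There are only countably many possibilities for $y_{k_0}$, so we may fix it.

Cover the corresponding disks $D(r)$ by applying Lemma~\ref{lm:locate} to the marks $y_{k_0+j}$. The radii of the balls tend to $0$ as $j\to\infty$. By \eqref{eq:chain},
\[
e^{-sd(o,y_{k_0+j})}=O\Bigl(\prod_{k=k_0}^{k_0+j-1}e^{sC_2}e^{-sd(y_k,y_{k+1})}\Bigr).
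\]
By \eqref{eq:half}, the sum of these quantities over all chains of $j$ steps is $O(2^{-j})$. Hence these disks form a set of $(1+s)$-dimensional measure zero. Taking the union over $y_{k_0}$ and $N$, and letting $s\to\delta$, we get $\dim_H\mathcal E\le1+\delta$.

If $X$ is closed and $\LL$ fills, all components of $X\setminus\LL$ are ideal polygons, so $\delta=0$. This completes the proof of Theorem~\ref{thm:dim}.\qed

\end{document}
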